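# The Poisson boundary of Baumslag–Solitar groups without moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study irreducible random walks of finite entropy on non-amenable Baumslag–Solitar groups $\mathrm{BS}(p,q)$, with no moment assumption. The space $\partial T$ of ends of the Bass–Serre tree is the Poisson boundary whenever the level of the walk does not tend to $-\infty$. This includes all symmetric and all centred walks. If $p\nmid q$, the same holds whenever the vertical step is not integrable. The boundary is $\partial T\times\mathbb R$ exactly when $\mathbb R$ carries a stationary probability measure. We also construct walks, with finite moments of all orders below one, for which neither space is the Poisson boundary. When $p\mid q$, we identify their boundary as the product of $\partial T$ and a solenoid.

## 1. Introduction

### Setting

Let $G=\mathrm{BS}(p,q)=\langle a,b\mid ab^pa^{-1}=b^q\rangle$ with $1<p\le |q|$. Every non-amenable Baumslag–Solitar group has this form. Put $\kappa=q/p$ and $\rho=|\kappa|$.

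The Bass–Serre tree $T$ has vertex set $G/\langle b\rangle$, base vertex $o=\langle b\rangle$ and metric $d$. The *level* $\lambda:G\to\mathbb Z$ is the homomorphism with $\lambda(a)=1$ and $\lambda(b)=0$. It is also defined on vertices. The group acts on $\mathbb R$ by $a\cdot x=\kappa x$ and $b\cdot x=x+1$. We write
$$g\cdot x=\alpha(g)x+\beta(g),\qquad \alpha(g)=\kappa^{\lambda(g)}.$$
For $\rho>1$, the projection to the hyperbolic plane $\mathbb H$ used in [CS] is $g\mapsto\beta(g)+i|\alpha(g)|$.

Throughout, $\mu$ is an *irreducible* probability measure on $G$: its support generates $G$ as a semigroup. Let $Z_n=X_1\cdots X_n$, where the $X_k$ are independent with law $\mu$, and let $S_n=\lambda(Z_n)$. If $\lambda(X_1)$ is integrable, its mean $\delta$ is the *vertical drift*. Almost surely $Z_no$ converges to an end $\xi\in\partial T$, whose law we denote by $\nu$.

A *boundary variable* is a measurable, shift-invariant, $G$-equivariant function of the trajectory, with values in a standard Borel $G$-space. It is *maximal* if it identifies that space, equipped with its law, with the Poisson boundary.

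### Previous results

Cuno and Sava-Huss [CS] assume that $\mu$ has finite first moment in the word metric. They prove that $\xi$ is maximal if $p=|q|$. For $p<|q|$ they prove the following.

- If $\delta>0$, then $\xi$ is maximal.
- If $\delta<0$, then $(\xi,\lim\beta(Z_n))\in\partial T\times\mathbb R$ is maximal.
- If $\delta=0$, then $\xi$ is maximal, provided that $\lambda(X_1)$ has a finite second moment and $\log(1+|\beta(X_1)|)$ has a finite $(2+\varepsilon)$-th moment.

To our knowledge this is the best identification theorem available for these groups. For $\mathrm{BS}(1,2)$ and for groups of rational affinities, the boundary was identified under first moment assumptions by Kaimanovich [K1] and Brofferio [Br].

More recently, Chawla, Forghani, Frisch and Tiozzo identified the boundary for all finite entropy walks on hyperbolic groups and on groups acting with a WPD element [CFFT1], and on Zariski-dense discrete subgroups of semisimple Lie groups [CFFT2]. Frisch and Silva [FS] treated wreath products, assuming finite entropy and stabilisation of the lamps. These theorems do not apply to the action of $G$ on $T$, where every finite subtree has an infinite pointwise stabiliser. Without finite entropy, geometric identification fails even for free groups [CF].

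### New results

In Theorems 1 and 2, the only assumption on $\mu$ besides irreducibility is finite entropy, $H(\mu)<\infty$.

**Theorem 1.** *The space $(\partial T,\nu)$ is the Poisson boundary in each of the following cases.*

*(a) $\alpha(Z_n)$ does not tend to $0$ almost surely. Equivalently, $p=|q|$ or $S_n$ does not tend to $-\infty$.*

*(b) $p\nmid q$ and $\mathbb E|\lambda(X_1)|=\infty$.*

*(c) The level is almost surely unbounded above on the ray $[o,\xi)$.*

*If $p\mid q$ and $p<|q|$, then condition (c) is also necessary.*

Part (a) covers every symmetric measure of finite entropy. Part (b) applies even if $S_n\to-\infty$ and $\beta(Z_n)$ converges. The real limit is then a function of $\xi$.

Goldie and Maller [GM] showed that $\beta(Z_n)$ converges almost surely in $\mathbb R$ if and only if
$$\alpha(Z_n)\to0\ \text{ a.s.}\quad\text{and}\quad \mathbb E\left[\frac{\log|\beta(X_1)|}{\psi(\log|\beta(X_1)|)}\,;\ |\beta(X_1)|>1\right]<\infty, \tag{GM}$$
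where $\psi(t)=\mathbb E\min\{t,\log^+(1/|\alpha(X_1)|)\}$. If $\rho>1$ and $\lambda(X_1)$ is integrable, (GM) says that $\delta<0$ and $\mathbb E\log^+|\beta(X_1)|<\infty$.

When (GM) fails, $\beta(Z_n)$ may still converge in a weaker topology. An *extension of the line* is a Polish abelian group $\mathbb A$ with a continuous injective homomorphism $\mathbb R\to\mathbb A$ and a topological automorphism extending multiplication by $\kappa$. We denote this automorphism by $\kappa$ too. Then $G$ acts on $\mathbb A$ by $g\cdot x=\kappa^{\lambda(g)}x+\beta(g)$. For an integer $\rho\ge2$, an example is the solenoid $\mathbb S_\rho=\varprojlim_j\mathbb R/\rho^j\mathbb Z$.

**Theorem 2.** *(a) If (GM) holds, then $\partial T\times\mathbb R$, with the law of $(\xi,\lim\beta(Z_n))$, is the Poisson boundary. If (GM) fails, this space carries no stationary probability measure.*

*(b) If $\beta(Z_n)$ converges almost surely to $\sigma$ in any extension of the line $\mathbb A$, then $\partial T\times\mathbb A$, with the law of $(\xi,\sigma)$, is the Poisson boundary.*

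*(c) In all cases $(\xi,\bar\eta)$ is maximal, where $\bar\eta$ is the Poisson boundary point of the image of the walk in the affine group.*

**Corollary.** *Suppose $p<|q|$, $H(\mu)<\infty$ and $\mathbb E|\lambda(X_1)|<\infty$. If $\delta\ge0$, the Poisson boundary is $\partial T$. If $\delta<0$ and $\mathbb E\log^+|\beta(X_1)|<\infty$, it is $\partial T\times\mathbb R$.*

A finite first moment implies all three finiteness conditions here. So the corollary already contains the main theorem of [CS] and removes its extra hypotheses in the centred case.

The next theorem shows that the exceptions in these statements are real.

**Theorem 3.** *Let $p<|q|$, and let $\vartheta$ be an irreducible probability measure on $\mathbb Z$ with finite negative mean. There is an irreducible $\mu$ on $G$ with the following properties.*

1. *$\lambda(X_1)$ has law $\vartheta$, $H(\mu)<\infty$, and $\mu$ has finite moments of every order $s\in(0,1)$.*
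2. *The only stationary probability measure on $\partial T\times\partial\mathbb H$ is $\nu\otimes\delta_\infty$.*
3. *$(\partial T,\nu)$ is not the Poisson boundary.*
4. *If $p\mid q$, the Poisson boundary is $\partial T\times\mathbb S_\rho$ with the hitting measure.*

Thus for $p\nmid q$, for instance for $\mathrm{BS}(2,3)$, the law of the vertical step of a finite entropy walk forces the boundary to be $\partial T$ if and only if it does not have a finite negative mean.

We do not know whether every finite entropy measure is covered by Theorem 1 or Theorem 2(b). For any that is not, we obtain only the reduction in Theorem 2(c).

**Method.** Section 3 adapts the pin-down method of [CFFT1], and its use for lamp configurations in [FS]. Given $\xi$ and a small amount of extra information, it locates the vertex $Z_no$ exactly and $\beta(Z_n)$ approximately. At a typical time, the error in $\beta(Z_n)$ can leave exponentially many candidates for $Z_n$, or more. We remove this ambiguity in two ways. For Theorem 1, we use possibly very sparse random times at which the tree determines the horizontal coordinate modulo a large number. For Theorem 2(b), we show that the differences between candidates occupy few scales.

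## 2. Preliminaries

We have
$$\beta(gh)=\beta(g)+\alpha(g)\beta(h),\qquad \beta(gb^m)=\beta(g)+m\,\alpha(g). \tag{1}$$
In particular, $g$ is determined by the pair $(go,\beta(g))$. Write $\mathcal F_n=\sigma(X_1,\dots,X_n)$. We use three published results.

**(F1)** ([CaS]; [CS, §§4.2–4.3]; [MT, Theorem 1.1].) For irreducible $\mu$, the sequence $Z_no$ converges almost surely to an end. The law $\nu$ of this end is non-atomic and is the unique stationary probability measure on $\partial T$.

**(F2)** (Kaimanovich [K2, Theorems 4.5 and 4.6].) Let $\eta$ be a boundary variable of a finite entropy walk on a countable group, and put $\pi_n(g)=\mathbb P(Z_n=g\mid\eta)$. Then $-\frac1n\log\pi_n(Z_n)$ converges almost surely and in $L^1$ to the constant $h(\eta)=\lim H(Z_n\mid\eta)/n$. The variable $\eta$ is maximal if and only if $h(\eta)=0$.

**(F3)** (Goldie–Maller [GM, Theorems 2.1 and 3.1].) For i.i.d. invertible affine maps of $\mathbb R$ with no common fixed point, the following are equivalent: condition (GM); almost sure convergence of $\beta(Z_n)$ in $\mathbb R$; existence of a stationary probability measure on $\mathbb R$.

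We also use Lévy's conditional Borel–Cantelli lemma and the inequality $\mathbb P(E_j\text{ i.o.})\ge\limsup_j\mathbb P(E_j)$, where "i.o." means "infinitely often".

The first lemma is a variant of the criterion of Lyons and Peres [LP]. It allows $\mathbb P(Z_n\in Q_n)$ to tend to zero.

**Lemma 4.** *Let $H(\mu)<\infty$, let $\eta$ be a boundary variable, and let $C$ be a constant. Suppose that for every $\varepsilon>0$ there are sets $Q_n\subset G$, depending measurably on $\eta$, such that $|Q_n|\le e^{C\varepsilon n}$ for large $n$ and $\mathbb P(Z_n\in Q_n\text{ i.o.})>0$. Then $\eta$ is maximal.*

*Proof.* Conditioning on $\eta$ gives, for large $n$,
$$\mathbb P\big(Z_n\in Q_n,\ \pi_n(Z_n)\le e^{-(C+1)\varepsilon n}\big)\le e^{-\varepsilon n}.$$
By Borel–Cantelli, with positive probability $\pi_n(Z_n)>e^{-(C+1)\varepsilon n}$ infinitely often. The almost sure convergence in (F2) gives $h(\eta)\le(C+1)\varepsilon$. ∎

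Since $\nu$ is non-atomic and $\partial T$ is compact, we can fix an integer $R_0$ such that $\mathbb P(w\in[o,\xi))\le\frac12$ for every vertex $w$ with $d(o,w)=R_0$. Call a time $n$ *aligned* if $d(Z_no,[o,\xi))\le R_0$.

**Lemma 5.** *Every almost surely finite stopping time $\tau$ is aligned with probability at least $\frac12$.*

*Proof.* The end $\xi'=Z_\tau^{-1}\xi$ has law $\nu$ and is independent of $v=Z_\tau^{-1}o$. If $\tau$ is not aligned, then $d(o,[v,\xi'))>R_0$. In that case $[o,\xi')$ contains the vertex of $[o,v]$ at distance $R_0$ from $o$. Given $v$, this has probability at most $\frac12$. ∎

## 3. A code of small entropy

In Sections 3–5 we assume $H(\mu)<\infty$. Fix $\varepsilon>0$.

For a discrete random variable $Y$ and an event $E$, let $Y^E$ equal $Y$ on $E$ and a new symbol $*$ off $E$. If $H(Y)<\infty$, then
$$H(Y^E)\to0\quad\text{as }\mathbb P(E)\to0. \tag{2}$$
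This follows from dominated convergence, since $-t\log t$ increases on $[0,1/e]$; see also [CFFT1, §2].

Let $F_0\subset G$ be finite. The level $S_\ell$ is determined by the increments outside $F_0$ together with the number of occurrences of each element of $F_0$. Hence
$$H(S_\ell)\le|F_0|\log(\ell+1)+\ell\,H\big(X_1^{\{X_1\notin F_0\}}\big).$$
By (2), $H(S_\ell)=o(\ell)$. Fix $\ell$ with $H(S_\ell)+3<\varepsilon\ell$.

Extend the increments to an i.i.d. sequence $(X_k)_{k\in\mathbb Z}$, and define $Z_k$ for all $k\in\mathbb Z$ by $Z_0=1$ and $Z_k=Z_{k-1}X_k$. By (F1) for the reflected measure, $Z_{-k}o$ converges to an end $\xi_-$. It is independent of $\xi$, so almost surely $\xi_-\ne\xi$. Let $\gamma$ be the line joining these two ends. Let
$$f(v)=\lim_{w\to\xi}\big(d(o,w)-d(v,w)\big).$$
The function $f$ is $1$-Lipschitz and maps the vertices of $\gamma$ isometrically onto $\mathbb Z$. Therefore
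$$\big|\,|f(v)-f(u)|-d(u,v)\,\big|\le4R\quad\text{whenever }d(u,\gamma),\,d(v,\gamma)\le R. \tag{3}$$

Put $Y_i=Z_{(i-1)\ell}^{-1}Z_{i\ell}$. Let $R\ge R_0$, and let $F\subset G$ be a finite set containing $1$.

- An index $i\in\mathbb Z$ is *near* if $d(Z_{i\ell}o,\gamma)\le R$.
- Block $i$ is *hidden* if $Y_i\in F$ and both $i-1$ and $i$ are near. Otherwise it is *recorded*.

Put $\hat Y_i=Y_i$ for recorded blocks and $\hat Y_i=*$ for hidden ones. By (2), we can choose $R$ and $F$ so that $H(\hat Y_1)\le1$ and $\mathbb P(0\text{ is near})>0$. By ergodicity, the set of near indices is then unbounded in both directions. Put $K=1+\max_{g\in F}|\beta(g)|$.

Set $e_i=0$ if $i$ is not near. If $i$ is near and $i'$ is the preceding near index, set $e_i=1$ if $f(Z_{i\ell}o)\ge f(Z_{i'\ell}o)$, and $e_i=-1$ otherwise. The *code* is the sequence
$$C_i=(\lambda(Y_i),\,e_i,\,\hat Y_i).$$

The line $\gamma$ and the differences of $f$ depend equivariantly on the two ends. So $(C_i)$ is a shift-equivariant function of the i.i.d. sequence $(Y_i)$, and is stationary and ergodic. Moreover
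$$H(C_1)\le H(S_\ell)+\log3+1<\varepsilon\ell.$$
Let $\mathcal W_N$ be the set of words $(c_1,\dots,c_N)$ with $\prod_i\mathbb P(C_1=c_i)\ge e^{-\varepsilon\ell N}$. Then $|\mathcal W_N|\le e^{\varepsilon\ell N}$. By Birkhoff's theorem, almost surely $(C_1,\dots,C_N)\in\mathcal W_N$ for all large $N$.

We also need to record the last few increments. For $k\ge1$, let $P_n^k$ be the set of products of at most $k$ elements $g$ with $\mu(g)\ge e^{-\varepsilon n/k}$, including the empty product. Then $|P_n^k|\le(k+1)e^{\varepsilon n}$. Since $-\log\mu(X_1)$ is integrable, $-\log\mu(X_n)=o(n)$ almost surely. Hence, almost surely for all large $n$,
$$Z_m^{-1}Z_n\in P_n^k\qquad(n-k\le m\le n). \tag{4}$$

Put $M_n=\max_{0\le j\le n}|\alpha(Z_j)|$.

**Proposition 6.** *There are deterministic sets $\Lambda_n\subset\mathbb R$ and vertex sets $V_n(\xi)$ depending measurably on $\xi$, all of size at most $e^{3\varepsilon n}$ for large $n$, such that almost surely, for all large $n$:*

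*(i) $\operatorname{dist}(\beta(Z_n),\Lambda_n)\le KnM_n$;*

*(ii) if $n$ is aligned, then $Z_no\in V_n(\xi)$.*

*Proof.* Let $N=\lfloor n/\ell\rfloor$ and $x=Z_{N\ell}^{-1}Z_n$. Call $(C_1,\dots,C_N;x)$ the *data*. For all large $n$ the data lie in the deterministic set $\mathcal W_N\times P_n^\ell$, which has size $O(e^{2\varepsilon n})$.

(i) By (1),
$$\beta(Z_n)=\sum_{i=1}^N\alpha(Z_{(i-1)\ell})\beta(Y_i)+\alpha(Z_{N\ell})\beta(x). \tag{5}$$
The data determine every term except those of hidden blocks. Each hidden term has modulus at most $KM_n$. Let $\Lambda_n$ consist of the sums of the determined terms, as the data range over $\mathcal W_N\times P_n^\ell$.

(ii) Let $n$ be large and aligned, and let $i_0<\dots<i_s$ be the near indices in $[1,N]$. The data determine these indices. Put $v_j=Z_{i_j\ell}o$ for $0\le j\le s$, and $v_{s+1}=Z_no$. Since $Z_no\to\xi$ and $\gamma$ shares a subray with $[o,\xi)$, we have $d(v_{s+1},\gamma)\le R$ for large aligned $n$. We estimate $f(v_{s+1})$ by telescoping.

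- The vertex $v_0$ does not depend on $n$, so $|f(v_0)|\le n$ for large $n$.
- Let $1\le j\le s$. If block $i_j$ is hidden, then $i_j=i_{j-1}+1$ and $|f(v_j)-f(v_{j-1})|\le\max_{g\in F}d(o,go)$.
- Otherwise all the blocks $i_{j-1}+1,\dots,i_j$ are recorded, so the data determine $d(v_{j-1},v_j)$. By (3), $f(v_j)-f(v_{j-1})$ is within $4R$ of $e_{i_j}d(v_{j-1},v_j)$.
- The blocks $i_s+1,\dots,N$ are recorded, so the data determine $d(v_s,v_{s+1})$. By (3), they determine $f(v_{s+1})-f(v_s)$ up to a sign and an error of $4R$.

Thus each value of the data confines $f(Z_no)$ to two intervals of length $O(n)$. So $f(Z_no)$ lies in a deterministic set of $O(ne^{2\varepsilon n})$ integers.

Let $V_n(\xi)$ be the set of vertices within $R_0$ of $[o,\xi)$ at which $f$ takes one of these values. If $v$ is within $R_0$ of the ray and $f(v)=t$, its projection to the ray is at distance between $t$ and $t+R_0$ from $o$. Since $T$ has bounded degree, each $t$ contributes a bounded number of vertices. ∎

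## 4. Proof of Theorem 1

### Revealing pairs

Let $I(g)$ be the size of the orbit $\langle b\rangle go$, which is finite because $T$ is locally finite. The group $\langle b\rangle\cap g\langle b\rangle g^{-1}$ is generated by $b^{I(g)}$, and also by $gb^{I(g^{-1})}g^{-1}$. Comparing the translations of $\mathbb R$ induced by these two generators gives
$$I(g)=|\alpha(g)|\,I(g^{-1}). \tag{6}$$

Call a pair of times $0\le m\le n$ *revealing* if
$$Z_mo\in[o,Z_no]\qquad\text{and}\qquad|\alpha(Z_m)|\,I(Z_m^{-1}Z_n)\ge M_m .$$

**Proposition 7.** *Suppose that for some $k\ge1$ there are almost surely infinitely many revealing pairs with $n-m\le k$. Then $\xi$ is maximal.*

*Proof.* Fix $\varepsilon>0$ and use the sets of Section 3. Let $Q_n$ consist of the products $gx$, with $x\in P_n^k$, such that for some $m\in[n-k,n]$ and some $y\in\Lambda_m$,
$$go\in V_m(\xi),\qquad gxo\in V_n(\xi),\qquad|\beta(g)-y|\le Kn\,|\alpha(g)|\,I(x).$$

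Fix $m$, $x$, $y$ and the two vertices $go$ and $gxo$. The elements $g$ giving these two vertices form a coset $g_0\langle b^{I(x)}\rangle$. By (1), $\beta$ maps this coset bijectively onto an arithmetic progression of step $|\alpha(g_0)|I(x)$. So at most $2Kn+1$ of its elements satisfy the last inequality. Hence, for large $n$,
$$|Q_n|\le(k+1)^2(2Kn+1)e^{10\varepsilon n}\le e^{11\varepsilon n}.$$

Let $\tau_1<\tau_2<\cdots$ list the times $n$ for which some pair $(m,n)$ with $n-m\le k$ is revealing. These are finite stopping times. By Lemma 5, with probability at least $\frac12$ infinitely many of them are aligned.

If $(m,n)$ is revealing and $n$ is aligned, then $m$ is aligned too, because $Z_mo\in[o,Z_no]$. For large such $n$, take $g=Z_m$ and $x=Z_m^{-1}Z_n$. Proposition 6 and (4) then give $Z_n\in Q_n$. Lemma 4 applies. ∎

**Proof of Theorem 1(a).** The sequence $\log|\alpha(Z_n)|$ is a random walk on $\mathbb R$. If it does not tend to $-\infty$, then it is identically zero or almost surely unbounded above. In either case $|\alpha(Z_n)|=M_n$ infinitely often, and the corresponding pairs $(n,n)$ are revealing. ∎

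### Large jumps

The first condition in the definition of a revealing pair can be dispensed with.

**Lemma 8.** *If almost surely $|\alpha(Z_m)|I(X_{m+1})\ge M_m$ for infinitely many $m$, then $\xi$ is maximal.*

*Proof.* Let $\Gamma_m=\{x\in G:|\alpha(Z_m)|I(x)\ge M_m\}$. By Lévy's lemma, $\sum_m\mu(\Gamma_m)=\infty$ almost surely.

The neighbours of $o$ are $b^iao$, for $i$ modulo $q$, and $b^ia^{-1}o$, for $i$ modulo $p$. Since $p,|q|>1$, the element $b$ moves each of them. So for every $x$, the vertex $o$ lies on $[Z_m^{-1}o,xo]$ or on $[Z_m^{-1}o,bxo]$. Equivalently, $Z_mo$ lies on $[o,Z_mxo]$ or on $[o,Z_mbxo]$. One of these two alternatives holds on a subset of $\Gamma_m$ of measure at least $\frac12\mu(\Gamma_m)$. Note also that $I(bx)=I(x)$.

Choose $k$ with $c=\mathbb P(Z_{k-1}=b)>0$. Let $E_m\in\mathcal F_{m+k}$ be the event that $(m,m+1)$ or $(m,m+k)$ is revealing. The preceding paragraph gives
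$$\mathbb P(E_m\mid\mathcal F_m)\ge\tfrac c2\,\mu(\Gamma_m).$$
Almost surely the sum of these conditional probabilities diverges along some residue class modulo $k$. Lévy's lemma, applied to each class, shows that infinitely many $E_m$ occur. Now apply Proposition 7. ∎

The next fact goes back to Kesten [Ke] and Erickson [Er]. We include a proof.

**Lemma 9.** *Let $\zeta,\zeta_1,\zeta_2,\dots$ be i.i.d., non-negative, with infinite mean, and put $t_n=\zeta_1+\dots+\zeta_n$. For every $C\ge1$, almost surely $\zeta_{n+1}\ge Ct_n$ infinitely often.*

*Proof.* Put $w(t)=\mathbb E\min(\zeta,t)$. Both $w(t)$ and $t/w(t)$ are non-decreasing, and $w(t)\to\infty$. The variables $\min(\zeta,t)/w(t)$ have mean $1$ and tend to $0$ as $t\to\infty$. They are bounded by $\zeta/w(\zeta)$, read as $0$ when $\zeta=0$. By dominated convergence we must have $\mathbb E[\zeta/w(\zeta)]=\infty$.

Wald's identity for the variables $\min(\zeta_i,t)$, stopped when $t_n$ first exceeds $t$, gives $\mathbb E\,\#\{n\ge0:t_n\le t\}\ge t/w(t)$. Put $\phi(t)=\mathbb P(\zeta\ge Ct)$ and $\Sigma=\sum_{n\ge0}\phi(t_n)$. Then
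$$\mathbb E\Sigma\ge C^{-1}\,\mathbb E[\zeta/w(\zeta)]=\infty.$$

Suppose $\mathbb P(\Sigma\le D)=c>0$ for some finite $D$. Since $\phi$ is non-increasing and at most $1$, the strong Markov property gives $\mathbb P(\Sigma>j(D+1))\le(1-c)^j$. This contradicts $\mathbb E\Sigma=\infty$. So $\Sigma=\infty$ almost surely, and Lévy's lemma finishes the proof. ∎

**Proof of Theorem 1(b).** Write $\rho=q'/p'$ in lowest terms. Since $p\nmid q$, we have $q'>p'\ge2$. By (6), $I(g)$ is divisible by the numerator of $\rho^{\lambda(g)}$. Hence $I(g)\ge2^{|\lambda(g)|}$. On the other hand,
$$M_m/|\alpha(Z_m)|\le\rho^{|\lambda(X_1)|+\dots+|\lambda(X_m)|}.$$
Lemma 9, with $\zeta_i=|\lambda(X_i)|$ and $C=\max(1,\log_2\rho)$, verifies the hypothesis of Lemma 8. ∎

**Proof of Theorem 1(c).** By (a), we may assume $\alpha(Z_n)\to0$. Then $\rho>1$ and $\sup_m M_m<\infty$ almost surely.

If $go\in[o,xo]$, every power of $b$ that fixes $xo$ also fixes $go$. With (6), this gives $I(x)\ge I(g)\ge\rho^{\lambda(g)}$. Consequently
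$$|\alpha(Z_m)|\,I(X_{m+1})\ge\rho^{\lambda(v)}\quad\text{for every vertex }v\in[Z_mo,Z_{m+1}o].$$
These finite segments cover $[o,\xi)$, on which the level is unbounded above. So Lemma 8 applies. ∎

### Necessity of (c) when $p\mid q$ and $p<|q|$

Here $\kappa$ is an integer and $\rho\ge2$. The set of ends along which the level is bounded above is $G$-invariant. By Kolmogorov's zero–one law it has $\nu$-measure $0$ or $1$. Assume it has measure $1$. We show that $h(\xi)>0$.

First, $S_n\to-\infty$. Otherwise the first passage times of $S_n$ above $1,2,\dots$ are all finite. By Lemma 5, with positive probability infinitely many of them are aligned, and then the level is unbounded above on the ray.

It follows that $\mathbb P(S_n<0\text{ for all }n\ge1)>0$. Choose an integer $D\ge0$ such that the event
$$\mathcal E=\{S_n<0\text{ for all }n\ge1,\ \text{ and }\lambda\le D\text{ on }[o,\xi)\}$$
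has positive probability.

If $p\rho^D\mid m$, then $b^m\xi=\xi$ on $\mathcal E$. To see this, suppose that $b^m$ fixes $go$, so that $g^{-1}b^mg=b^{m/\alpha(g)}$. If $\lambda(g)\le D$, this exponent is divisible by $p$, so $b^m$ fixes the lower neighbours of $go$. If $\lambda(g)<D$, it is divisible by $q$, so $b^m$ also fixes the upper neighbours. The claim follows by induction along the ray.

By irreducibility there are $s,t\ge1$ with $\mathbb P(Z_s=1)>0$ and $\mathbb P(Z_t=b^{p\rho^D})>0$. For this argument, put $\ell=st$ and $m=sp\rho^D$. Then $Z_\ell$ takes both values $1$ and $b^m$ with positive probability. Let $h_0>0$ be the entropy of $Z_\ell$ conditioned to lie in $\{1,b^m\}$.

Put $Y_i=Z_{(i-1)\ell}^{-1}Z_{i\ell}$ and $\xi_i=Z_{i\ell}^{-1}\xi$, so that $\xi_{i-1}=Y_i\xi_i$. Call $i\ge1$ *free* if
$$Y_i\in\{1,b^m\},\qquad b^m\xi_i=\xi_i,\qquad S_{j\ell}<S_{i\ell}\ \text{ for all }j>i.$$
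This has probability at least $c=\mathbb P(Z_\ell\in\{1,b^m\})\,\mathbb P(\mathcal E)>0$. Switching $Y_i$ between $1$ and $b^m$ at a free index changes none of the $\xi_j$ and none of the $S_{j\ell}$. So it does not change the set of free indices.

Let $\Phi$ be the set of free indices in $[1,N]$. Let $\mathcal G$ be the $\sigma$-algebra generated by $\Phi$ and by the $Y_i$ with $i\ge1$, $i\notin\Phi$. By the switching property, $\xi$ is $\mathcal G$-measurable, and given $\mathcal G$ the variables $Y_i$, $i\in\Phi$, are independent, each of entropy $h_0$.

Given $\mathcal G$, the number $\beta(Z_{N\ell})$ equals a constant plus
$$m\sum_{i\in\Phi}\kappa^{S_{i\ell}}\,\mathbf 1_{\{Y_i=b^m\}}.$$
The exponents are distinct, and distinct finite sets of powers of $\kappa$ have distinct sums. So $Z_{N\ell}$ and $\mathcal G$ determine these $Y_i$. Therefore
$$H(Z_{N\ell}\mid\xi)\ge H(Z_{N\ell}\mid\mathcal G)\ge h_0cN.$$
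By (F2), $\xi$ is not maximal. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Fix $\varepsilon>0$ and return to the notation of Section 3. In parts (a) and (b), the limit $\sigma=\lim\beta(Z_n)$ is a boundary variable by (1), and $Z_n^{-1}\cdot\sigma$ has the same law as $\sigma$.

**Proof of (a).** The second assertion follows from (F3). Assume (GM), and choose $D$ with $\mathbb P(|\sigma|>D)\le\frac14$. Put
$$Q_n=\{g:\ go\in V_n(\xi),\ |g^{-1}\cdot\sigma|\le D\}.$$
Since $(gb^m)^{-1}\cdot\sigma=g^{-1}\cdot\sigma-m$, we have $|Q_n|\le(2D+1)|V_n(\xi)|$. Lemma 5 and Proposition 6 give $\liminf\mathbb P(Z_n\in Q_n)\ge\frac14$. Lemma 4 applies. ∎

**Proof of (b).** If $\xi$ is maximal, so is $(\xi,\sigma)$. By Theorem 1 we may therefore assume that $\rho>1$, and that either $\mathbb E|\lambda(X_1)|<\infty$ or $\kappa\in\mathbb Z$.

*Step 1: scales.* The *scale* of a real number $t\ne0$ is the integer $j$ with $\rho^j\le|t|<\rho^{j+1}$. We claim that for a finite set $A\subset\mathbb R$,
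$$\text{if the non-zero differences in $A$ have at most $s$ scales, then }|A|\le\lceil\rho\rceil^s. \tag{7}$$
Indeed, suppose $|A|\ge2$ and let $j$ be the scale of the diameter of $A$. Cover $A$ by $\lceil\rho\rceil$ half-open intervals of length $\rho^j$. No difference within one interval has scale $j$, so (7) follows by induction on $s$.

*Step 2: candidates.* We only use times $n=N\ell$. A word $c\in\mathcal W_N$ specifies levels $s_0=0,s_1,\dots,s_N$, and the sum $y_c$ of the recorded terms in (5). Put
$$\mathcal X_c=\Big\{g:\ \lambda(g)=s_N,\ \ \beta(g)\in y_c+\sum_{i=0}^{N-1}\kappa^{s_i}\beta(F)\Big\}.$$
For the *true word* $c=(C_1,\dots,C_N)$ we have $s_i=S_{i\ell}$ and $Z_n\in\mathcal X_c$, because $0\in\beta(F)$.

Let $D$ be a positive integer. Call an integer $j$ *exceptional for $c$* if both of the following hold:

- $|j-s_i|>D$ for all $0\le i\le N$;
- $j$ is the scale of $t=\beta(g)-\beta(g')$ for some distinct $g,g'\in\mathcal X_c$ with $go=g'o$.

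We show that if $D$ is large enough, then almost surely, for all large $N$, the true word has at most $\varepsilon n$ exceptional integers. Write $t=\sum_{i<N}\kappa^{s_i}u_i$ with $u_i\in\beta(F)-\beta(F)$, so that $|u_i|\le2K$.

Suppose first that $\mathbb E|\lambda(X_1)|<\infty$. By (1), $\rho^{s_N}\le|t|\le2KN\rho^{\max_is_i}$. So an exceptional $j$ satisfies $s_N\le j\le\max_is_i+O(\log N)$. If $j\le\max_i s_i$, it lies between two consecutive levels $s_{i-1},s_i$ that differ by more than $D$. The number of exceptional integers is therefore at most
$$\sum_{i=1}^N|\lambda(Y_i)|\,\mathbf 1_{\{|\lambda(Y_i)|>D\}}+O(\log N).$$
For large $D$, the strong law of large numbers gives the required bound.

Suppose instead that $\kappa\in\mathbb Z$. Then $\beta(G)\subset\mathbb Z[1/\rho]$, so $\rho^{D-1}\beta(F)\subset\mathbb Z$ for large $D$. The terms of $t$ with $s_i>j+D$ then lie in $\rho^{j+2}\mathbb Z$. A number of scale $j$ is at distance at least $\rho^j$ from that lattice. Hence every exceptional $j$ satisfies
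$$2K\sum_{i<N:\ s_i<j-D}\rho^{s_i-j}\ge1.$$
Summing over $j$ shows that there are at most $2KN\rho^{-D}$ exceptional integers. This is at most $\varepsilon n$ for large $D$.

In either case, fix such a $D$.

*Step 3: using $\sigma$.* The set $\{t\in\mathbb R:\rho^{-D}\le|t|\le\rho^{D+1}\}$ has compact image in $\mathbb A$, and this image does not contain $0$. Choose an open neighbourhood $\mathcal U$ of $0$ in $\mathbb A$ such that $\mathcal U-\mathcal U$ avoids it. For $g\in\mathcal X_c$, put
$$J(c,g)=\{0\le i\le N:\ \kappa^{-s_i}(\sigma-\beta(g))\notin\mathcal U\}.$$

For the true word, $\kappa^{-s_i}(\sigma-\beta(Z_n))$ has the same law as $\sigma-\beta(Z_{(N-i)\ell})$. The latter tends to $0$ as $N-i\to\infty$. So $\mathbb E|J(c,Z_n)|=o(N)$. By Markov's inequality there is a deterministic sequence $r_N=o(N)$ with $\mathbb P(|J(c,Z_n)|\le r_N)\to1$.

Let $Q_n$ be the set of $g$ with $go\in V_n(\xi)$ for which there is a word $c\in\mathcal W_N$, with at most $\varepsilon n$ exceptional integers, such that $g\in\mathcal X_c$ and $|J(c,g)|\le r_N$. Put $Q_n=\emptyset$ if $\ell\nmid n$. These sets depend only on $(\xi,\sigma)$. By Lemma 5, Proposition 6 and Step 2,
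$$\liminf_{N\to\infty}\mathbb P(Z_{N\ell}\in Q_{N\ell})\ge\tfrac12 .$$

*Step 4: counting.* There are at most $e^{4\varepsilon n+o(n)}$ choices for the vertex $go$, the word $c$ and the set $J=J(c,g)$. Let $g\ne g'$ share all three. Then $t=\beta(g)-\beta(g')\ne0$; let $j$ be its scale.

For $i\notin J$ we have $\kappa^{-s_i}t\in\mathcal U-\mathcal U$, and so $|j-s_i|>D$. Thus $j$ is exceptional, or lies within $D$ of some $s_i$ with $i\in J$. This leaves at most $\varepsilon n+(2D+1)r_N$ scales. By (7),
$$|Q_n|\le\exp\big((4+\log\lceil\rho\rceil)\,\varepsilon n+o(n)\big).$$
Lemma 4 applies. ∎

**Proof of (c).** Let $\bar g$ denote the affine map induced by $g$. The walk $\bar Z_n$ has finite entropy and lives on a countable group. By (F2), almost surely for all large $n$, it lies in
$$\bar Q_n=\{\bar g:\ \mathbb P(\bar Z_n=\bar g\mid\bar\eta)\ge e^{-\varepsilon n}\},$$
a set of size at most $e^{\varepsilon n}$. Put $Q_n=\{g:go\in V_n(\xi),\ \bar g\in\bar Q_n\}$. The pair $(go,\bar g)$ determines $g$, so $|Q_n|\le e^{4\varepsilon n}$ for large $n$. Moreover $Z_n\in Q_n$ at all large aligned times. Lemmas 5 and 4 finish the proof. ∎

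## 6. Proof of Theorem 3

We construct a measure such that both it and its reflection are $\langle b\rangle$-absorbing in the sense of [BHO]. The entropy comparison through the modular function is in the spirit of [KW].

Let $L$ have law $\vartheta$, with mean $\delta<0$. Given $L$, let $U$ and $U'$ be independent and uniform on $\{0,\dots,|pq|^{|L|}-1\}$. Let $W$ and $\Theta$ be independent of these and of each other, with
$$\mathbb P(W=k)\propto2^{-|k|}\quad(k\in\mathbb Z),\qquad \mathbb P(\Theta=j)\propto j^{-2}\quad(j\ge1).$$
Let $\mu$ be the law of
$$X=b^{U}\,a^{L}\,b^{\,U'+W+\lfloor\rho^\Theta\rfloor}.$$

**Property 1.** Clearly $\lambda(X)=L$. The support contains $a^lb^k$ for all $l\in\operatorname{supp}\vartheta$ and $k\in\mathbb Z$, so $\mu$ is irreducible. The variables $L$, $W$ and $\Theta$ have finite entropy, and $H(U,U'\mid L)=2\,\mathbb E|L|\log|pq|$. So $H(\mu)<\infty$.

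Division by $q$ and the identity $b^{qk+r}=ab^{pk}a^{-1}b^r$ show inductively that $b^k$ has word length $O(\log(2+|k|))$. So $X$ has word length $O(1+|L|+|W|+\Theta)$, which has finite moments of all orders $s\in(0,1)$.

**Property 2.** We have $\beta(X)=U+\kappa^L(U'+W+\lfloor\rho^\Theta\rfloor)$. Fixing the values of $L,U,U',W$ and using $\mathbb E\Theta=\infty$, we get $\mathbb E\log^+|\beta(X)|=\infty$. So (GM) fails.

By (F3), a stationary probability measure on $\partial T\times\partial\mathbb H$ gives no mass to the invariant set $\partial T\times\mathbb R$. By (F1), it equals $\nu\otimes\delta_\infty$.

**Property 3.** For $l\ge0$ we have $a^lb^{p^l}a^{-l}=b^{q^l}$. So $I(a^{L})$ and $I(a^{-L})$ divide $|pq|^{|L|}$. By the choice of $U$ and $U'$, the laws of both $Xo$ and $X^{-1}o$ are $b$-invariant.

Suppose a random vertex $v$ is independent of $X$ and has a $b$-invariant law. Then the law of $gv$ depends only on $go$. Since $Xo$ and $bXo$ have the same law, so do $Xv$ and $bXv$. The same argument applies to $X^{-1}$. By induction, the laws of $Z_no$ and $Z_n^{-1}o$ are $b$-invariant for all $n$. Passing to the limit, $\nu$ is $b$-invariant.

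Let $\Delta_n=\langle b\rangle Z_n\langle b\rangle$. Given $\Delta_n$, the vertices $Z_no$ and $Z_n^{-1}o$ are uniform on orbits of sizes $I(Z_n)$ and $I(Z_n^{-1})$. Each of the two vertices determines $\Delta_n$. Hence
$$H(Z_no)=H(\Delta_n)+\mathbb E\log I(Z_n),\qquad H(Z_n^{-1}o)=H(\Delta_n)+\mathbb E\log I(Z_n^{-1}).$$

The conditional law of $\xi$ given $Z_n$ is $Z_n\nu$, which depends only on $Z_no$. So $Z_n$ and $\xi$ are conditionally independent given $Z_no$. Using (6),
$$\begin{aligned}
H(Z_n\mid\xi)&\ge H(Z_n\mid\xi,Z_no)=H(Z_n)-H(Z_no)\\
&\ge H(Z_n^{-1}o)-H(Z_no)=n|\delta|\log\rho .
\end{aligned}$$
By (F2), $\xi$ is not maximal.

**Property 4.** Let $p\mid q$, and attach an index $k$ to the variables defining $X_k$. Put $u_k=U_k+\kappa^{L_k}(U_k'+W_k)$. Then
$$\beta(Z_n)=\sum_{k=1}^n\kappa^{S_{k-1}}u_k+\sum_{k=1}^n\kappa^{S_k}\rho^{\Theta_k}.$$
The first series converges almost surely in $\mathbb R$, because $\delta<0$ and $\mathbb E\log^+|u_1|<\infty$.

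The terms of the second series are $\pm\rho^{S_k+\Theta_k}$. The walk $(S_k)$ is transient and independent of $(\Theta_k)$. So for every $j\in\mathbb Z$,
$$\mathbb E\,\#\{k:S_k+\Theta_k=j\}\le\sup_{s\in\mathbb Z}\sum_{k\ge0}\mathbb P(S_k=s)=\sum_{k\ge0}\mathbb P(S_k=0)<\infty.$$
Hence the terms with negative exponent are almost surely absolutely summable in $\mathbb R$. Each non-negative exponent occurs only finitely often, so the partial sums of the remaining terms are eventually constant modulo every $\rho^j$.

Thus $\beta(Z_n)$ converges almost surely in $\mathbb S_\rho$, and Theorem 2(b) applies. ∎

## 7. Generalised Baumslag–Solitar groups

Theorems 1(a), 2(a) and 2(c), phrased in terms of $\alpha$ and $\beta$, hold for every non-amenable fundamental group $G$ of a finite graph of infinite cyclic groups.

Indeed, the Bass–Serre tree of such a group has bounded degree. The action is non-elementary, since an elementary action with cyclic stabilisers would make $G$ amenable. So (F1) holds by [MT, Theorem 1.1].

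There is also an affine action on $\mathbb R$ in which a generator $b$ of the stabiliser of $o$ acts as $x\mapsto x+1$. To define it, send the vertex generators to the non-zero translations dictated by the relations along a spanning tree. Then send each stable letter to the dilation dictated by its relation.

The proofs of the three statements use no other property of $G$, once $\lambda(Y_i)$ and $S_\ell$ are replaced by $\alpha(Y_i)$ and $\alpha(Z_\ell)$ in Section 3. In particular, $\partial T$ is the Poisson boundary of every symmetric irreducible walk of finite entropy on such a group.
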